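\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{dummy}{anything}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{question}[dummy]{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F_2}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\RP}{\mathbb R\mathbf P}
\newcommand{\CP}{\mathbb C\mathbf P}
\newcommand{\MK}{\mathbb M_K}
\newcommand{\Mo}{\mathsf M}
\newcommand{\wM}{\widetilde M}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Free actions of the Klein four group on Kervaire manifolds}
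\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct free, orientation-preserving, piecewise linear (PL) actions of $\bZ/2\times\bZ/2$ on the Kervaire manifolds of dimensions $62$ and $126$. This answers a question of Crowley and Hambleton, who asked whether such actions exist above dimension $30$. It follows that $\bZ/2\times\bZ/2$ acts freely (PL) on every smoothable Kervaire manifold. The actions are obtained from octonion multiplication by equivariant extended powers and surgery.
\end{abstract}

\maketitle

\section{Introduction}

For $l$ odd, the \emph{Kervaire manifold} $\MK^{2l}$ is obtained by plumbing two copies of the tangent disc bundle of $S^l$ and attaching the cone on the boundary. It is a closed PL-manifold with the homology of $S^l\times S^l$. The dimensions in which it can be smoothed are now known: they are $2$, $6$, $14$, $30$, $62$ and $126$. The last steps were taken by Hill, Hopkins and Ravenel \cite{HHR} and by Lin, Wang and Xu \cite{LWX}, following Browder \cite{Browder}.

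The symmetries of $\MK^{2l}$ depend on closely related homotopy theory. Work of Brumfiel, Madsen and Milgram \cite{BMM} rules out free actions of groups of even order unless $l+1$ is a power of two. Crowley and Hambleton \cite{CH} constructed free involutions in the six dimensions above, and reduced the problem for groups of odd order to the same problem for $S^l\times S^l$. For the group
$$V=\bZ/2\times\bZ/2$$
they found a free smooth action on $\MK^{30}$, and left the following problem open.

\begin{question}[{\cite[Question 1.3]{CH}}]
Is there a free action of $V$ on a Kervaire manifold of dimension larger than $30$?
\end{question}

We show that the answer is yes.

\begin{thma}
The group $\bZ/2\times\bZ/2$ acts freely on $\MK^{62}$ and on $\MK^{126}$ by orientation-preserving PL-homeomorphisms.
\end{thma}

In dimensions $2$, $6$ and $14$ the Kervaire manifold is a product of spheres. Together with \cite[Theorem A]{CH}, this gives:

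\begin{corollary}
Every smoothable Kervaire manifold admits a free, orientation-preserving PL action of $\bZ/2\times\bZ/2$.
\end{corollary}

The action in dimension $30$ has a framed orbit manifold, and comes from the theorem of Lin and Mahowald \cite{LM} that a Kervaire class in this dimension is a double transfer. A theorem of Minami \cite{Minami} shows that this method fails in dimension $62$ (see \cite[\S 2]{CH}). We depart from it in two ways. We use a non-trivial normal bundle over $BV$, and we allow a boundary, which is later capped off in the PL category.

Let $L_1$, $L_2$ and $L_3=L_1\otimes L_2$ be the non-trivial real characters of $V$. We use the same letters for the associated line bundles over $BV=\RP^\infty\times\RP^\infty$, and put
$$\gamma_n=2n\,(L_3-L_1-L_2).$$
Theorem A is the combination of the next two results.

\begin{thmb}
Let $n=2^j\geq 16$ and $l=n-1$. Suppose that there are a compact smooth manifold $W^{2l}$, a map
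$$c\colon (W,\bd W)\to (BV,BV^{(l-1)})$$
and a stable isomorphism $\nu_W\cong c^*\gamma_n$, such that
$$c_*[W,\bd W]=[\RP^l\times\RP^l]\in H_{2l}(BV,BV^{(l-1)};\bF)=H_{2l}(BV;\bF).$$
Then $V$ acts freely on $\MK^{2l}$ by orientation-preserving PL-homeomorphisms.
\end{thmb}

\begin{thmc}
The hypothesis of Theorem B holds for $n=32$ and for $n=64$.
\end{thmc}

Our method does not decide the following questions.

\begin{question}
Does $V$ act freely on $\MK^{2l}$ when $2l=2^{j+1}-2\geq 254$? Is there a free smooth action in dimension $62$ or $126$?
\end{question}

Theorem B is proved in Section \ref{sec:B}. The boundary is capped off using the results of \cite{BMM} on the map $SG\to G/PL$, which play a similar role in \cite[\S 8]{CH}. The surgery step follows \cite[\S 2]{CH}.

Here is the idea behind Theorem C. The zero set in $\RP^{k-1}\times\RP^{k-1}$ of a generic bilinear map $\bR^k\times\bR^k\to\bR^k$ is a closed $(k-2)$-manifold with normal bundle $k(L_3-L_1-L_2)$. For $k=2n$, the manifold $W$ should be thought of as one half of its bordism class. For $k=8$ the zero set can be taken to be empty, because of octonion multiplication. In Section \ref{sec:ideal} we record this fact as a homotopy class in a non-unital commutative $V$-spectrum $J$, where power operations can be applied to it.

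In Section \ref{sec:fourth} a fourth extended power takes us from $k=8$ to $k=32$. This is an equivariant form of Jones's construction \cite{Jones} of a framed $30$-manifold with Kervaire invariant one. In Section \ref{sec:C} we double $k$ twice more, using the quadratic construction on a Moore spectrum. This follows the inductive approach of Barratt, Jones and Mahowald \cite{BJM}, and we meet their obstruction $\eta\theta^2$. The main new point is that we do not need it to vanish. One of the two factors $\theta$ can be represented by a free $V$-manifold of half the dimension, so the obstruction is carried by a low skeleton of $BV$. Theorem B permits exactly such an error.

\section{The proof of Theorem B}\label{sec:B}

In this section $n=2^j\geq 16$, $l=n-1$, $\gamma=\gamma_n$ and $K=BV^{(l-1)}$.

\begin{lemma}\label{lem:BMM}
Let $Y$ be an $(l-1)$-connected finite complex of dimension at most $2l-1$, such that $H^{4i}(Y;\bZ)$ is annihilated by $2$ for all $i>0$. Then every $2$-primary element of $[Y,SG]$ maps to zero in $[Y,G/PL]$.
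\end{lemma}

\begin{proof}
The image is $2$-primary, so we may localize at $2$. There are classes $\kappa_{4i-2}$ with $\bZ/2$ coefficients and $\bar\kappa_{4i}$ with $\bZ_{(2)}$ coefficients which identify the $5$-connected cover of $G/PL$ with a product of Eilenberg--MacLane spaces \cite[Lemma 4.7]{MM}. Write $\kappa_{4i}$ for the reduction of $\bar\kappa_{4i}$ mod $2$. By \cite[Corollary 3.4]{BMM} (see also \cite[\S 8]{CH}), the pull-back of $\kappa_{2a}$ to $SG$ is zero unless $2a=2^r-2$ or $2a=2^r$, and the pull-back of $\kappa_{2^r}$ is a power of the pull-back of $\kappa_2$.

The interval $[l,2l-1]$ contains no integer $2^r-2$, and $\kappa_2$ vanishes on $Y$. Hence all the $\kappa_{2a}$ vanish on $Y$. So do the $\bar\kappa_{4i}$, since reduction mod $2$ is injective on $H^{4i}(Y;\bZ)$.
\end{proof}

\begin{proposition}\label{prop:closed}
Under the hypothesis of Theorem B there are a closed oriented PL-manifold $M^{2l}$ and a map $c\colon M\to BV$ such that
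\begin{enumerate}
\item $c$ is $l$-connected,
\item $\nu_M\cong c^*\gamma$ over the $l$-skeleton of $M$, and
\item $c_*[M]=[\RP^l\times\RP^l]$ in $H_{2l}(BV;\bF)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class $[\bd W]$ lies in the finite bordism group $\Omega_{2l-1}(K,\gamma)$. After replacing $W$ by an odd number of copies of itself, we may assume that this class is $2$-primary.

Let $N$ be a smooth $2l$-dimensional thickening of $K$, with normal bundle $\gamma$ and handles of index at most $l-1$. The map $\bd N\to N\simeq K$ is $l$-connected, so it has a section up to homotopy. Let $Y$ be the mapping cone of this section. Then $Y$ is $(l-1)$-connected, has dimension at most $2l-1$, and is stably equivalent to $\Sigma^{-1}(N/\bd N)$. In particular
$$\widetilde H^i(Y;\bZ)\cong H_{2l-1-i}(K;\bZ).$$
If $4\mid i$, this group is either zero or an odd-dimensional homology group of $BV$. So $Y$ satisfies the hypothesis of Lemma \ref{lem:BMM}.

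Atiyah duality identifies $\Omega_{2l-1}(\bd N,\gamma)\to\Omega_{2l-1}(K,\gamma)$ with the coboundary in stable cohomotopy
$$\pi^0(\bd N)\longrightarrow\pi^1(N,\bd N).$$
The coboundary restricts to an isomorphism on the summand $\tilde\pi^0(Y)$. Let $y\in\tilde\pi^0(Y)$ correspond to $[\bd W]$. The element $1\in\pi^0(\bd N)$ corresponds to $\bd N$ itself, which bounds over $K$. Therefore $1+y$ is represented by a tangential degree one normal map $U\to\bd N$, and there is a smooth $(K,\gamma)$-bordism $W'$ from $\bd W$ to $U$. The tangential normal invariant of $U\to\bd N$ is the composite of $\bd N\to Y$ with $1+y\colon Y\to SG$ (see \cite[\S 2]{MTW} or \cite[\S 6]{CH}).

By Lemma \ref{lem:BMM} the composite $Y\to SG\to G/PL$ is null. A null-homotopy gives a PL normal bordism $X$ from $U$ to $\bd N$. Since $SG\to G/PL\to BPL$ is canonically null, it also gives a map $\xi\colon\Sigma Y\to BPL$. The normal bundle of $X$ differs from the pull-back of $\gamma$ by the pull-back of $\xi$, relative to both ends.

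Put $M=W\cup W'\cup X\cup N$. The last three pieces map to $K$, so (iii) holds. Since $\Sigma Y$ is $l$-connected, $\nu_M-c^*\gamma$ lifts to the $l$-connected cover $B'$ of $BPL$. Surgery below the middle dimension over $BV\times B'$ \cite{Kreck} now gives (i), and preserves (ii) and (iii).
\end{proof}

\begin{proposition}\label{prop:small}
In Proposition \ref{prop:closed} we may arrange that $\pi_l(M)\cong\bZ^2$, with trivial action of $V$.
\end{proposition}

\begin{proof}
Put $\Lambda=\bZ[V]$ and $H=\pi_l(M)$. The chain complex of $\wM$ is finite and free, with homology groups $\bZ$, $H$ and $\bZ$. It vanishes in the stable module category. There $H[l]$ is therefore the cone of a map $\bZ[2l]\to\bZ[-1]$, and this map is the element
$$\pm c_*[M]\in H_{2l}(V;\bZ)\cong\widehat H^{-2l-1}(V;\bZ)$$
(compare \cite[Proposition 2.4]{HK}). The group $H_{2l}(V;\bZ)$ has exponent two, so (iii) holds integrally. Comparing with $\RP^l\times\RP^l$, we see that $H$ is stably isomorphic to the trivial module $\bZ^2$. We have $\widetilde K_0(\Lambda)=0$. So after connected sums with copies of $S^l\times S^l$, we may write $H=\bZ e_0\oplus\bZ e_1\oplus F$, with $e_0$, $e_1$ invariant and $F$ free.

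Let $\lambda$ be the integral intersection form of $\wM$, and put $m=\lambda(e_0,e_1)$. The class of $e_0$ has order $4$ in $\widehat H^0(V;H)$. The adjoint isomorphism $H\cong H^*$ takes it to $(0,m)\in\widehat H^0(V;H^*)\cong(\bZ/4)^2$. Hence $m$ is odd, and after changing the sign of $e_1$ we have $m\equiv1\pmod 4$. Choose $h\in H$ with $\lambda(e_0,h)=(1-m)/4$, and replace $e_1$ by $e_1+\sum_{g\in V}gh$. Then $\lambda(e_0,e_1)=1$, and so
$$H=\langle e_0,e_1\rangle\perp F'.$$
The inclusion $\bZ^2\to H$ has been changed only by a map which factors through $\Lambda$, so it is still a stable equivalence. Thus $F'$ is projective, and after further stabilization it is free.

By (ii), the bundle $\nu_M$ is trivial on every $l$-sphere, so a basis of $F'$ is represented by framed immersed spheres. Their intersections and self-intersections define a non-singular quadratic form over $\Lambda$ \cite[\S 5]{WallBook}. Its class lies in $L_2^h(\Lambda)\cong\bZ/2$, which is detected by the ordinary Arf invariant (see \cite{WallVI}, and note that $Wh(V)=0$). After a connected sum with $\MK^{2l}$, if necessary, the class is zero. After stabilizing once more, the free summand is represented by connected summands $S^l\times S^l$, and we remove them. None of these operations affects (i), (ii) or (iii).
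\end{proof}

\begin{proof}[The proof of Theorem B]
Take $M$ as in Proposition \ref{prop:small}. The complement of a disc in $\wM$ is $(l-1)$-connected and parallelizable, with $H=H_l(\wM)\cong\bZ^2$. Such a manifold is determined by its intersection form and the quadratic refinement $q\colon H/2H\to\bZ/2$, where $q(e)=1$ if an embedded sphere representing $e$ has normal bundle $\tau_{S^l}$ \cite{Wall62}. So $\wM\cong_{PL}\MK^{2l}$ if $q$ takes the value $1$ on both elements of a basis.

Let $x=w_1(L_1)$ and $y=w_1(L_2)$. The first $k$-invariant of $M$ lies in $H^n(V;H)$. Let $f,g\in H^n(V;\bF)$ be its two components mod $2$. They vanish on $M$, so they annihilate $c_*[M]$ under cap product. By (iii) they lie in the span of $x^n$ and $y^n$.

They cannot both vanish on a subgroup $C$ of order two. Otherwise the mod $2$ spectral sequence of $\wM\to\wM/C\to BC$ would collapse, which is impossible as $\wM/C$ is finite-dimensional. Every element in the span of $x^n$ and $y^n$ is the $n$-th power of a linear form, so $f$ and $g$ must form a basis of this span. Hence, for $C_i=\ker L_i$, the restricted $k$-invariants
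$$k_i\in H^n(C_i;H)=H/2H\qquad(i=1,2)$$
form a basis of $H/2H$.

By (ii), a neighbourhood of the $l$-skeleton of $M$ has a smoothing with normal bundle $c^*\gamma$. In its preimage in $\wM/C_i$, choose an embedded $\RP^l$ which carries the fundamental group (see \cite[\S 3]{CH}). By naturality of $k$-invariants, the sphere $S^l\subset\wM$ above it represents $k_i$ mod $2$. The restriction of $\gamma$ to $BC_i$ is stably trivial for $i=1,2$. So the normal bundle of the embedded $\RP^l$ is stably $-n$ times the canonical line bundle.

A bundle of rank $l$ over $\RP^l$ which is stably $m$ times the canonical line bundle pulls back to $\tau_{S^l}$ if and only if $\binom mn$ is odd (\cite[Corollary 4.4]{CH}, extending Brown \cite{Brown}). Since $\binom{-n}{n}=\binom{2n-1}{n}$ is odd, we have $q(k_1)=q(k_2)=1$.
\end{proof}

\section{An ideal in the equivariant sphere spectrum}\label{sec:ideal}

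From now on all spectra are localized at $2$, and homology has $\bF$ coefficients unless we say otherwise. We work with genuine $V$-spectra \cite{LMS}, and write $\Phi$ for the geometric $V$-fixed points. Non-equivariant spectra are given the trivial action. The letter $k$ denotes a power of two with $k\geq8$. Put
$$T_k=S^{k(L_1+L_2-L_3)},\qquad \pi_{k,i}(X)=[\Sigma^iT_k,X]^V .$$
Note that $\Phi T_k=S^0$.

For $i=1,2$, let $I_i=S(\infty L_i)_+$ and $A_i=S^{\infty L_i}$, and put $A_{12}=A_1\sm A_2$. Then $E=I_1\sm I_2$ is a model for $EV_+$. Let $E_s$ be its $s$-skeleton, with $E_{-1}=0$. By the Adams isomorphism and the Pontrjagin--Thom construction,
\begin{equation}\label{eq:PT}
\pi_{k,-2}(E/E_s)\cong\Omega_{k-2}\bigl(BV,BV^{(s)};\,k(L_3-L_1-L_2)\bigr)_{(2)} .
\end{equation}
In particular, every element of this group comes from $E_{k-2}/E_s$.

The $A_i$ are idempotent commutative algebras. We define
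$$J=\fib(S^0\to A_1\times A_2).$$
This is a non-unital $E_\infty$-algebra. It comes with maps $J\to I_1$ and $J\to I_2$ over $S^0$. Let $u_k\colon T_k\to S^{kL_1+kL_2}\to A_{12}$ be the map given by the Euler class of $kL_3$.

\begin{lemma}\label{lem:J}\mbox{}
\begin{enumerate}
\item There is a cofibre sequence $E\to J\to\Sigma^{-1}A_{12}$, and the product on $J$ factors as $J\sm J\to I_1\sm I_2=E\to J$.
\item If $X$ is a free $V$-spectrum, then $X\sm J\simeq X$. If its cells have dimension at most $d$, then $[X,J/E_d]^V=0$. Thus a map $X\to J$ lifts to $E_d$, and the lift is unique if $\dim X<d$.
\item If $X$ is a finite non-equivariant spectrum of dimension at most $0$, then $\Phi$ induces an isomorphism $[X\sm T_k,J/E]^V\cong[X,S^{-1}]$. Its inverse is multiplication by $u_k$.
\item We have $\Phi J=S^{-1}$. Let $\rho$ be the permutation representation of $\Sigma_m$. The structure map $D_m(S^{-1})=B\Sigma_m^{-\rho}\to S^{-1}$ pulls the generator back to $w_{m-1}(\rho)U$, where $U$ is the Thom class.
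\end{enumerate}
\end{lemma}

\begin{proof}
The map $J\to S^0$ is an underlying equivalence, and the underlying spectrum of $J/E_d$ is $d$-connected. This gives (ii).

The cofibre of $E\to S^0$ is the pull-back $A_1\times_{A_{12}}A_2$, which gives the cofibre sequence in (i). The product is the smash product of $1_J$ with $J\to S^0$, so it factors through $J\sm I_2$. Since $A_2\sm I_2=0$, we have $J\sm I_2\simeq I_1\sm I_2$.

For (iii), let $C=\ker L_3$. Maps into $A_{12}$ are computed on geometric $C$-fixed points, so the group in question is $[\Sigma X,S^{kL_3}]^{V/C}$. In this range of dimensions it equals $[\Sigma X,S^0]$, by tom Dieck's splitting.

Finally, $\Phi J=\fib(S^0\to S^0\times S^0)$ is the algebra of reduced cochains on $S^1$. Its structure maps are dual to the diagonals $S^1\to S^\rho$, which gives (iv).
\end{proof}

We next describe the homology of these spectra. For a $V$-spectrum $X$, put $H_*(X)=\pi_*^V(F(EV_+,H\bF)\sm X)$. We use Thom isomorphisms to suppress the twists $T_k$. Let $R=\bF[x,y]$. Then $H_*(E)=H_*(BV)$, and up to shifts of degree
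$$H_*(A_{12})=R[1/xy],\qquad H_*(J)=\bigl(R[1/x]\oplus R[1/y]\bigr)/R,$$
$$H_*(I_1)=R[1/x]/R,\qquad H_*(I_2)=R[1/y]/R.$$
The map $H_*(J)\to H_*(\Sigma^{-1}A_{12})$ adds the two components, and is injective. The boundary map $\bd\colon\Sigma^{-2}A_{12}\to E$ is the smash product of the boundary maps $\Sigma^{-1}A_i\to I_i$. It sends $x^{-a}y^{-b}$ to $[\RP^{a-1}\times\RP^{b-1}]$ if $a,b>0$, and sends all other monomials to zero. The Hurewicz image of $u_k$ is
\begin{equation}\label{eq:uk}
(x+y)^k/x^ky^k=x^{-k}+y^{-k}.
\end{equation}
In particular $\bd u_k$ is zero in homology.

\begin{lemma}\label{lem:chi}
Let $X$ be a finite non-equivariant spectrum, and let $g\colon X\sm T_k\to J/E_d$ be a map, with $d\leq k-4$. The restriction of $g$ to the $(-2)$-skeleton of $X$ lifts to $E/E_d$. Any lift induces a homomorphism
$$\chi_g\colon H_{-2}(X)\longrightarrow H_{k-2}(BV),$$
which is independent of the lift. It is natural in $X$, and is unchanged when $d$ is increased.
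\end{lemma}

\begin{proof}
By Lemma \ref{lem:J}(iii) a lift exists, and two lifts differ on each $(-2)$-cell by a multiple of $\bd u_k$. For the same reason, a lift sends the attaching map of each $(-1)$-cell to a multiple of $\bd u_k$. Since $\bd u_k$ is zero in homology, $\chi_g$ is well defined. The last assertions follow.
\end{proof}

We shall use the following remark about extended powers. Let $\Gamma\subset\Sigma_m$, and let $Z$ be a finite free $\Gamma$-complex such that $8\rho$ is stably trivial over $Z/\Gamma$. A trivialization of $8\rho$ trivializes each bundle $kL_i\otimes\rho$ equivariantly. For a non-equivariant spectrum $X$ we get
\begin{equation}\label{eq:twist}
Z_+\sm_\Gamma(X\sm T_k)^{\sm m}\simeq(Z_+\sm_\Gamma X^{\sm m})\sm T_{mk}.
\end{equation}
This equivalence is the identity after applying $\Phi$, and is the obvious one over the base point. It applies to
$$D_2^{(r)}X=S^r_+\sm_{\Sigma_2}X^{\sm2},\qquad r\leq7.$$

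\begin{lemma}\label{lem:sigma}
There is a class $\sigma\in\pi_{8,-1}(J)$ with $\Phi\sigma=1$.
\end{lemma}

\begin{proof}
Put $Z=S(8L_1)\times S(8L_2)$. The class $\bd u_8$ factors through the map $S^{-8L_3}\sm Z_+\to Z_+$ given by the Euler class of $8L_3$. Octonion multiplication is a $V$-map $Z\to S(8L_3)$, so this Euler class vanishes on $Z$. Hence $u_8$ lifts to $J$.
\end{proof}

Let $\Mo=S^{-2}\cup_2e^{-1}$ be the mod $2$ Moore spectrum.

\begin{definition}
A map $f\colon\Mo\sm T_k\to J/E_s$ is \emph{good} if $\Phi f\colon\Mo\to S^{-1}$ is the collapse onto the top cell. We write $\theta_f\in\pi_{k,-2}(J/E_s)$ for its restriction to the bottom cell, and $\bd\theta_f\in\pi_{k,-3}(E_s)$ for the boundary of $\theta_f$.
\end{definition}

Since $[\Mo,S^{-1}]=\bZ/2$, a map $f$ is good exactly when $\Phi f$ is non-zero in homology.

\section{The fourth extended power}\label{sec:fourth}

The goal of this section is the following result.

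\begin{proposition}\label{prop:32}
There is a good map $f\colon\Mo\sm T_{32}\to J$ with $\eta^2\theta_f=0$.
\end{proposition}

We first compute in the universal example $D=D_4(S^{-1})=B\Sigma_4^{-\rho}$.

\begin{lemma}\label{lem:D}
We have $\pi_{-3}(D)=0$ and $\pi_{-2}(D)=\bZ/2$. The generator $\theta$ of $\pi_{-2}(D)$ has non-zero Hurewicz image, and any extension $\Mo\to D$ of $\theta$ pulls $w_3U$ back non-trivially.
\end{lemma}

\begin{proof}
We have $H^*(\Sigma_4)=\bF[w_1,w_2,w_3]/(w_1w_3)$, where $w_i=w_i(\rho)$, and $\Sq U=w(\rho)^{-1}U$. Put $v=w_1^2U$. Then
\begin{align*}
\Sq^1U&=w_1U, & \Sq^2U&=(w_1^2+w_2)U, & \Sq^3U&=(w_1^3+w_3)U,\\
\Sq^2\Sq^1U&=w_1w_2U, & \Sq^1v&=w_1^3U.
\end{align*}
So the map $(U,v)\colon D\to\Sigma^{-4}H\bF\vee\Sigma^{-2}H\bF$ is an isomorphism on cohomology in degrees at most $-1$. It is therefore an isomorphism on homotopy in degrees at most $-2$, and $v$ detects $\theta$. The last claim follows from $w_3U=\Sq^3U+\Sq^1v$.
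\end{proof}

To show that $\eta^2\theta=0$ we need one framing calculation. Regard $\RP^2$ as the space of lines in $\operatorname{Im}\bH$, and $\RP^1$ as the space of lines in a fixed plane $\Pi\subset\operatorname{Im}\bH$. Give $S^3$ and $\RP^1\cong S^1$ their bounding stable framings.

\begin{lemma}\label{lem:torus}
Let $F\colon S^3\times\RP^1\to\RP^2$ be the map $F(g,\ell)=g\ell g^{-1}$. The inverse image of a point is a framed torus with Arf invariant one.
\end{lemma}

\begin{proof}
Put $\omega(g)=g^{-1}ig$. Projection to $S^3$ identifies $F^{-1}(\bR i)$ with the Clifford torus $\Sigma=\omega^{-1}(\Pi\cap S^2)$. The differential of $F$ identifies the normal plane at $g$ with $T_{\omega(g)}S^2$. Under this identification the framing is $(g^{-1}jg,\,g^{-1}kg)$.

We compare it with the framing given by the tangent and normal directions of the great circle $\Pi\cap S^2$. These correspond to the direction of $\RP^1$ and to the normal of $\Sigma$ in $S^3$. The map $\Sigma\to\RP^1$ factors through a double covering, so the choice of stable framing on $\RP^1$ does not affect the quadratic form. The comparison framing therefore has the same quadratic form as the standard torus in $S^3$. This form vanishes on the meridian and on the longitude.

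The two framings differ by a map $\phi\colon\Sigma\to SO(2)$. Along any loop in $\Sigma$, the frames $(\omega(g),g^{-1}jg,g^{-1}kg)$ form a null-homotopic loop in $SO(3)$. The comparison frames form a loop whose class is the degree mod $2$ of $\omega$ around the great circle. This degree is $\pm1$ on both the meridian and the longitude, so $\phi$ has odd degree on both. Hence the quadratic form of the given framing is $1$ on both.
\end{proof}

\begin{lemma}\label{lem:eta2}
$\eta^2\theta=0$ in $\pi_0(D)$.
\end{lemma}

\begin{proof}
The transfer of the circle bundle $\RP^\infty\to\CP^\infty$, followed by the collapse of the bottom cell, gives a map
$$\CP_{-1}^\infty\longrightarrow\Sigma^{-1}\RP_{-2}^\infty\longrightarrow\Sigma^{-1}\RP_{-1}^\infty=D_2(S^{-1}).$$
It is non-zero on the bottom homology class. Applying $D_2$ gives a map $D_2(\CP_{-1}^\infty)\to D$. Its source is the Thom spectrum of $-\bC^2$ over the classifying space of $S^1\wr\Sigma_2\subset U(2)$.

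The group $S^1\wr\Sigma_2$ meets $SU(2)=S^3$ in $Pin(2)$. Let $Y=S^7/Pin(2)$, which is a bundle over $S^4$ with fibre $S^3/Pin(2)=\RP^2$. By restriction we obtain a map $Y^{-\bC^2}\to D$. The spectrum $Y^{-\bC^2}$ is the cofibre of the map
$$\Sigma^{-4}S^3\sm\RP^2_+\longrightarrow\Sigma^{-4}\RP^2_+$$
given by the action of $S^3$ on $S^{-\bC^2}\sm\RP^2_+$. Let $\beta\in\pi_4^S(\RP^2_+)$ be its restriction to $S^3\sm\RP^1$. Since $\pi_4^S=0$, the class $\beta$ lies in the reduced summand $\pi_4^S(\RP^2)$. Thus the restriction $\psi\colon\Sigma^{-4}\RP^2\to D$ of our map satisfies $\psi\beta=0$.

Let $p\colon\RP^2\to S^2$ be the collapse map. Then $p\beta$ is represented by the torus of Lemma \ref{lem:torus}. The action on $S^{-\bC^2}$ does not change its framing, because every map from a torus to $S^3$ is null. Hence $p\beta=\eta^2$.

Since $\pi_{-3}(D)=0$, we have $\psi=\theta'p$ for some $\theta'\in\pi_{-2}(D)$, and so $\eta^2\theta'=0$. It remains to see that $\theta'\neq0$. The map $\RP^2\to B(S^1\wr\Sigma_2)\to B\Sigma_2$ classifies the non-trivial double covering. Let $z$ be the generator of $H_{-1}(S^{-1})$, and write $Q_i$ for the Dyer--Lashof operations with lower indexing. Then $\psi$ takes the top homology class to
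$$Q_2(z^2)+\epsilon z^2Q_2z=(Q_1z)^2+\epsilon z^2Q_2z,$$
for some $\epsilon\in\bF$. This is non-zero, since $z$, $Q_1z$ and $Q_2z$ are among the polynomial generators of $\bigoplus_mH_*(D_mS^{-1})$ \cite{BMMS}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:32}]
Let $\Gamma$ be a Sylow $2$-subgroup of $\Sigma_4$, which is dihedral of order $8$. Over $B\Gamma$ the bundle $4\rho$ is spin, and
$$\tfrac12p_1(8\rho)=p_1(4\rho)=4p_1(\rho)=0,$$
since $H^4(\Gamma;\bZ)$ has exponent $4$. So $8\rho$ is stably trivial over the $6$-skeleton $B\Gamma^{(6)}$. By \eqref{eq:twist}, the fourth extended power of the class $\sigma$ of Lemma \ref{lem:sigma} gives a map
$$(B\Gamma^{(6)})^{-\rho}\sm T_{32}\longrightarrow J.$$
Composing with the transfer gives $\varphi\colon D^{(2)}\sm T_{32}\to J$, where $D^{(2)}$ is the $2$-skeleton of $D$. The index of $\Gamma$ is odd. So by Lemma \ref{lem:J}(iv), $\Phi\varphi$ pulls the generator back to $w_3U$.

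Now extend $\theta$ to a map $\Mo\to D^{(2)}$ and compose with $\varphi$. The result is good by Lemma \ref{lem:D}. It satisfies $\eta^2\theta_f=0$ by Lemma \ref{lem:eta2}, since $\pi_0(D^{(2)})=\pi_0(D)$.
\end{proof}

\section{The proof of Theorem C}\label{sec:C}

We give two ways of doubling $k$. The first produces a new good map, at the cost of working modulo a skeleton. The second produces the manifold required in Theorem B.

\begin{proposition}\label{prop:first}
Suppose that $f\colon\Mo\sm T_k\to J$ is good and $\eta^2\theta_f=0$. Then there is a good map $f'\colon\Mo\sm T_{2k}\to J/E_{k-2}$ with $\eta\cdot\bd\theta_{f'}=0$.
\end{proposition}

\begin{proposition}\label{prop:second}
Suppose that $f\colon\Mo\sm T_k\to J/E_s$ is good, with $-1\leq s\leq k/2-2$, and that $\eta\cdot\bd\theta_f=0$. Then $\pi_{2k,-2}(E/E_{k-2})$ contains an element with Hurewicz image $[\RP^{k-1}\times\RP^{k-1}]$.
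\end{proposition}

\begin{proof}[The proof of Theorem C]
Let $f$ be the good map of Proposition \ref{prop:32}. Apply Proposition \ref{prop:second} to $f$, with $k=32$ and $s=-1$. By \eqref{eq:PT}, an odd multiple of the resulting class is represented by the required manifold for $n=32$.

Next, Proposition \ref{prop:first} gives a good map $f'\colon\Mo\sm T_{64}\to J/E_{30}$ with $\eta\cdot\bd\theta_{f'}=0$. Apply Proposition \ref{prop:second} to $f'$, with $k=64$ and $s=30$. This gives the required manifold for $n=64$.
\end{proof}

Both propositions use the homology of $D_2\Mo$. Let $a\in H_{-2}(\Mo)$ and $b\in H_{-1}(\Mo)$ be the generators. In degrees $-4$ to $-1$, a basis of $H_*(D_2\Mo)$ is
$$a^2;\qquad ab,\ Q_1a;\qquad b^2,\ Q_2a;\qquad Q_1b,\ Q_3a.$$
The Nishida relations \cite{BMMS} give
\begin{equation}\label{eq:nishida}
\Sq^1_*Q_1b=b^2,\qquad \Sq^1_*Q_4a=Q_3a,\qquad\Sq^2_*Q_3a=Q_1a.
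\end{equation}

\begin{proof}[The proof of Proposition \ref{prop:first}]
By \eqref{eq:twist}, the extended square of $f$ gives a map
$$g\colon D_2^{(7)}\Mo\sm T_{2k}\longrightarrow J.$$
Let $X$ be the cofibre of $S^{-2}\sm\Mo\to\Mo\sm\Mo\to D_2^{(7)}\Mo$. Its homology is that of $D_2^{(7)}\Mo$ with the classes $a^2$ and $ab$ removed.

By Lemma \ref{lem:J}(iii) and \eqref{eq:PT}, the class $\theta_f$ lifts to $\tilde\theta\in\pi_{k,-2}(E_{k-2})$. So the restriction of $g$ to $S^{-2}\sm\Mo\sm T_{2k}$ lifts to
$$\tilde\theta\sm f\colon S^{-2}\sm\Mo\sm T_{2k}\longrightarrow E_{k-2}\sm J\simeq E_{k-2}.$$
Passing to cofibres gives $\bar g\colon X\sm T_{2k}\to J/E_{k-2}$.

The spectrum $X$ is $(-4)$-connected, so there is an exact sequence
$$H_{-1}(X;\bZ)\xrightarrow{\ \Sq^2_*\ }H_{-3}(X)\longrightarrow\pi_{-2}(X)\longrightarrow H_{-2}(X;\bZ)\longrightarrow0.$$
By \eqref{eq:nishida}, the class $Q_3a$ is the reduction of an integral class, and it maps to the generator $Q_1a$ of $H_{-3}(X)$. Hence $\pi_{-2}(X)\cong H_{-2}(X;\bZ)$. The integral Bockstein of $Q_1b$ has order two and reduces to $b^2$. It therefore defines a map $j\colon\Mo\to X$ with $j_*a=b^2$. Put $f'=\bar g\circ(j\sm T_{2k})$.

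We have $\Sq^1_*(j_*b)=b^2$ and $\Sq^1_*Q_3a=0$, so $j_*b=Q_1b+\epsilon Q_3a$ for some $\epsilon\in\bF$. Since $f$ is good, $\Phi g$ is zero on $Q_3a$. By Lemma \ref{lem:J}(iv) it is non-zero on $Q_1b$. Thus $f'$ is good.

Finally, the boundary of the bottom cell of $j$ lies in $\pi_{-3}(S^{-2}\sm\Mo)$, which is generated by $\eta$ on the bottom cell. So $\bd\theta_{f'}$ is a multiple of $\tilde\theta\sm\eta\theta_f$. It follows that $\eta\cdot\bd\theta_{f'}$ is a multiple of $\tilde\theta\sm\eta^2\theta_f=0$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:second}]
Put $d=k-2$, so that $2s+2\leq d$.

\smallskip
\emph{Step 1: the extended square modulo a skeleton.} Let $P$ be the fibre of $J^{\sm2}\to(J/E_s)^{\sm2}$. It is the push-out of
$$E_s\sm J\longleftarrow E_s\sm E_s\longrightarrow J\sm E_s.$$
By Lemma \ref{lem:J}(ii), $P$ is a free $V$-spectrum of dimension at most $2s+1<d$. Hence $S^r_+\sm_{\Sigma_2}P$ is free of dimension at most $d+r-1$. The composite $S^1_+\sm_{\Sigma_2}P\to D_2^{(1)}J\to J$ therefore lifts to $E_d$, and we obtain a map
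$$\mu\colon D_2^{(1)}(J/E_s)\longrightarrow J/E_d.$$
It has two further properties.
\begin{enumerate}
\item[(a)] Its composite with $J/E_d\to J/E_{d+1}$ extends over $D_2^{(2)}(J/E_s)$. This holds because the additional cells of $S^2_+\sm_{\Sigma_2}P$ have dimension at most $d+1$.
\item[(b)] Its restriction to $(J/E_s)^{\sm2}$ lifts to $E/E_d$, compatibly with the product $J\sm J\to E$ of Lemma \ref{lem:J}(i). This holds because the lift of $P\to J$ to $E_d$ is unique.
\end{enumerate}
Composing $\mu$ with the extended square of $f$, and using \eqref{eq:twist}, gives
$$g\colon D_2^{(1)}\Mo\sm T_{2k}\longrightarrow J/E_d.$$

\smallskip
\emph{Step 2: a homology class.} Let $\omega\in H_{-2}(D_2^{(1)}\Mo;\bZ)$ be the integral Bockstein of $Q_1b$, and let $\bar\omega$ be its reduction mod $2$. We claim that
$$\chi_g(\bar\omega)=[\RP^{k-1}\times\RP^{k-1}].$$
The image of $\bar\omega$ in $H_{-2}(D_2^{(2)}\Mo)=H_{-2}(D_2\Mo)$ is $b^2$. By (a) and Lemma \ref{lem:chi}, we may therefore evaluate $\chi_g$ on $b\otimes b\in H_{-2}(\Mo\sm\Mo)$ instead.

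Since $H_{k-2}(E_s)=0$, the class $f_*b$ lifts to a class $h\in H_*(J)$. As $f$ is good, Lemma \ref{lem:J}(iii) and \eqref{eq:uk} show that $h$ maps to $x^{-k}+y^{-k}$ in $H_*(\Sigma^{-1}A_{12})$. So the images of $h$ in $H_*(I_1)$ and $H_*(I_2)$ are $x^{-k}$ and $y^{-k}$. By (b), $\chi_g(b\otimes b)$ is their product $x^{-k}y^{-k}=[\RP^{k-1}\times\RP^{k-1}]$.

\smallskip
\emph{Step 3: the obstruction.} The restriction of $g$ to the bottom cell $S^{-4}$ of $D_2^{(1)}\Mo$ is $\mu(\theta_f\sm\theta_f)$. We show that it extends over $S^{-4}\cup_\eta e^{-2}$, in such a way that $\chi$ vanishes on the new cell.

Put $B=E_d/E_s$. By Lemma \ref{lem:J}(iii) and \eqref{eq:PT}, the class $\theta_f$ lifts to $\tilde\theta\in\pi_{k,-2}(B)$. Since $\eta\cdot\bd\theta_f=0$, the class $\eta\tilde\theta$ lifts to $\zeta\in\pi_{k,-1}(E_d)$. The composite
$$B\sm E_d\longrightarrow B\sm B\xrightarrow{\ \mu\ }J/E_d$$
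factors through $B\sm J\simeq B$, which is free of dimension at most $d$. It is therefore null, by Lemma \ref{lem:J}(ii). Hence $\mu|_{B\sm B}$ extends over the cofibre
$$B'=\Sigma B\sm E_s$$
of $B\sm E_d\to B\sm B$. The class $\eta(\tilde\theta\sm\tilde\theta)$ is the image of $\tilde\theta\sm\zeta$, so it vanishes in $B'$. This gives an extension
$$(S^{-4}\cup_\eta e^{-2})\sm T_{2k}\longrightarrow B'\longrightarrow J/E_d.$$
The spectrum $B'$ is free, so the second map lifts to $E/E_d$. Its dimension is at most $d+s+1<2k-2$, so $H_{2k-2}(B')=0$. Thus $\chi$ vanishes on the new cell.

\smallskip
\emph{Step 4: conclusion.} Let $Z=D_2^{(1)}\Mo\cup e^{-2}$, with the cell attached by $\eta$ to the bottom cell. By Step 3, $g$ extends to a map $Z\sm T_{2k}\to J/E_d$.

The quotient $D_2^{(1)}\Mo/S^{-4}$ is $(-4)$-connected, so its Hurewicz homomorphism is onto in degree $-2$. Hence $\omega$ is represented by an element of $\pi_{-2}(D_2^{(1)}\Mo,S^{-4})$. The boundary of this element is a multiple of $\eta$. So there is a class in $\pi_{-2}(Z)$ whose mod $2$ Hurewicz image is $\bar\omega$ plus a multiple of the new cell.

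Its image in $\pi_{2k,-2}(J/E_d)$ lifts to $E/E_d$, by Lemma \ref{lem:J}(iii). By Steps 2 and 3, the lift has Hurewicz image $[\RP^{k-1}\times\RP^{k-1}]$.
\end{proof}

This completes the proof of Theorem C, and with it the proof of Theorem A.

\end{document}
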